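\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}

\def \cF{\mathcal{F}}
\def \cH{\mathcal{H}}
\def \cL{\mathcal{L}}
\def \cS{\mathcal{S}}
\def \P{\mathsf P}
\def \E{\mathsf E}
\def \R{\mathbb{R}}
\def \ud{\mathrm{d}}
\def \e{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ub}{\underline{b}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Convergence of the integral equation method]{Convergence of the integral equation method \\ in optimal stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

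\begin{document}

\begin{abstract}
Optimal stopping boundaries on a finite horizon are usually computed by discretising a non-linear Volterra equation and finding one root per time step, backwards from the horizon. The method goes back to Kim (1990). De Angelis and Milazzo, in their study of the exponential of a Brownian bridge, pointed out that no proof of its convergence was known.

We prove convergence, with rates. For the American put with any dividend rate and time step $h$, the error in the price is exactly of order $h$, and the error in the boundary is $O(h)$ away from maturity. For the exponential of a Brownian bridge both errors are $O(h^{1/2+\nu})$, for some $\nu>0$, away from the pinning time. These results come from a general theorem: in spite of smooth fit, the computed boundary is as accurate as the computed value, as soon as the latter has error $o(\sqrt h)$. For the put with dividend rate at most the interest rate, we also prove that the discretised Picard iteration converges from every initial guess.
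\end{abstract}

\maketitle

\section{Introduction}

Few optimal stopping problems with a finite horizon have explicit solutions. For the American put, Kim \cite{Kim}, Jacka \cite{Jacka} and Carr, Jarrow and Myneni \cite{CJM} wrote the value as a European price plus an early exercise premium, and deduced a non-linear Volterra equation for the optimal boundary. Peskir \cite{Peskir} proved that this equation has only one solution. Since then, an equation of this type has become the accepted form of the answer in option pricing, sequential analysis and optimal prediction (see \cite{PS}).

The boundary itself is then found numerically. Following \cite{Kim}, one replaces the time integral by a quadrature sum and solves a scalar equation at each node, starting from the horizon (see \cite{HSY}, \cite{KK}, \cite{PS}). We call this the \emph{backward scheme}. Alternatively, one updates all nodes together by a fixed-point iteration (see \cite{KJK}, \cite{ALO} and, for a recent application, \cite{DLG}).

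De Angelis and Milazzo \cite{DM} used both methods for the problem, posed by Ernst and Shepp \cite{ES}, of stopping the exponential of a Brownian bridge. In Section 6 of their paper they note that they know of no convergence proof for the backward scheme, and they leave the convergence of their Picard iteration open. There are two obstacles. First, the equation only appears to be of the second kind. By smooth fit, its derivative with respect to the current value of the boundary vanishes at the solution, so its linearisation is an Abel equation of the first kind and the usual contraction arguments fail. Second, unlike dynamic programming, one step of the scheme does not preserve order.

The closest earlier results concern either the value function or other equations. Belomestny and Gapeev \cite{BG} discretise in time the integral equation for the value function of a one-dimensional problem, and solve it by a finite iteration which gives upper and lower bounds. Benth, Karlsen and Reikvam \cite{BKR} prove uniform convergence of a finite-difference scheme for the corresponding semilinear equation, whose source term is discontinuous (see also \cite{BCMS}). Nedaiasl, Foroush Bastani and Rafiee \cite{NBR} analyse product integration for a different boundary equation, obtained from Kim's by differentiation. We are not aware of any result on the convergence of the boundary computed by the backward scheme.

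We prove the following, where $h$ is the time step.
\begin{enumerate}[(1)]
\item For the American put, with the rectangle or the trapezoidal rule, the error in the price is exactly of order $h$. The error in the boundary is $O(h)$, uniformly away from maturity (Theorem \ref{thm:put}).
\item For the problem in \cite{DM}, both errors are $O(h^{1/2+\nu})$ away from the pinning time, for some $\nu>0$ (Theorem \ref{thm:bridge}).
\item For the put with dividend rate at most the interest rate, the discrete equations have exactly one solution, and Picard iteration finds it from every initial guess (Corollary \ref{cor:picard}).
\end{enumerate}
Two general results lie behind these. Theorem \ref{thm:value} bounds the error in the value, and does not even require a Markov structure. Theorem \ref{thm:boundary}, our main result, says that an error $\eps=o(\sqrt h)$ in the value gives an error $O(\eps)$ in the boundary. Beyond smoothness and non-degeneracy of the data, it asks for a continuous boundary and a $C^1$ value function, which is what one normally proves in order to derive the integral equation.

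The conclusion is much stronger than smooth fit suggests. The value leaves the gain quadratically, so one would expect an error $\sqrt\eps$ in the boundary. That is what happens in dynamic programming: if stopping is allowed only on the grid, the boundary moves by about $0.5826\sqrt h$, as shown by Chernoff \cite{Chernoff}. The backward scheme has no such displacement. To prove this we must rule out oscillations of size $\sqrt h$, a scale at which the scheme cannot be linearised. We do so by an energy inequality for the rescaled scheme (Proposition \ref{prop:flat}), which is the main new idea of the paper.

Section \ref{sec:PF} defines the scheme. Section \ref{sec:value} deals with values and Section \ref{sec:flat} with the rescaled scheme. The main theorem is proved in Section \ref{sec:boundary} and applied in Section \ref{sec:appl}.

\section{Problem formulation}\label{sec:PF}

Except in Section \ref{sec:value}, we use the time $s\in[0,T]$ that remains until the horizon. Let $X$ be a one-dimensional diffusion, and let $P_{s,s'}$ be its discounted transition operator from remaining time $s$ to remaining time $s'\le s$. When it acts on a function of time and space, that function is evaluated at time $s'$. Let $G(s,x)$ be the gain, $v(s,x)$ the value and $\{x\ge b(s)\}$ the stopping set.

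In the problems we consider, a curve $\ub\le b$ is known in advance. Above $\ub$ the expected discounted gain decreases at a known rate $f\ge0$, and we set $f=0$ below $\ub$. The early exercise premium formula reads
\begin{equation}\label{eq:eep}
v(s,\cdot)=P_{s,s'}v+\int_{s'}^s P_{s,t}\big(f\ind_{\{x\ge b\}}\big)\,\ud t,\qquad s'<s .
\end{equation}
Taking $s'=0$ and $x=b(s)$, where $v=G$, gives the integral equation for $b$.

We write $g_t$ for the centred Gaussian density of variance $t$. The letters $c,C$ denote positive constants that do not depend on $h$.

\subsection{The backward scheme}
Let $h=T/N$, $s_n=nh$ and $P_{n,m}=P_{s_n,s_m}$. Fix $\theta,w_0\in[0,1]$ and set $w_n=1$ for $n\ge1$. Starting from $V_0=G(0,\cdot)$ and $b_0=b(0+)$, define
\begin{align}
V_{n+1}&=P_{n+1,n}\big(V_n+w_nhf\ind_{[b_n,\infty)}\big),\label{eq:scheme}\\
b_n&=\inf\{x\ge\ub(s_n):F_n(x)\le0\},\qquad F_n:=V_n+\theta hf(s_n,\cdot)-G(s_n,\cdot),\label{eq:root}
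\end{align}
where $n\ge1$ in \eqref{eq:root} and $\inf\varnothing=+\infty$. Written out, $F_n(b_n)=0$ is the familiar equation
\begin{equation}\label{eq:discrete}
G(s_n,b_n)=P_{n,0}G(b_n)+h\sum_{m<n}w_mP_{n,m}\big(f\ind_{[b_m,\infty)}\big)(b_n)+\theta hf(s_n,b_n).
\end{equation}
The rectangle rule is $(\theta,w_0)=(0,1)$. The trapezoidal rule is $(\theta,w_0)=(\frac14,\frac12)$, because at $x=b(s)$ the integrand in \eqref{eq:eep} tends to $f/2$ as $t\uparrow s$. If \eqref{eq:discrete} has several roots, \eqref{eq:root} selects the first one met from the continuation side.

\subsection{Two examples}\label{sec:examples}
For the \emph{American put}, the stock price $S$ is a geometric Brownian motion with volatility $\sigma>0$, interest rate $r>0$ and dividend rate $q\ge0$. We have
\[
G=(K-S)^+,\qquad B_0:=K\min(1,r/q),\qquad f=(rK-qS)\ind_{\{S\le B_0\}},
\]
with $B_0=K$ if $q=0$. We take $x=-\sigma^{-1}\log S$, let $\ub$ correspond to $B_0$, and write $B(s)$ and $B_n$ for the prices that correspond to $b(s)$ and $b_n$. It is known that \eqref{eq:eep} holds, that $B$ is continuous with $0<B(s)<B_0=B(0+)$ for $s>0$, and that $v$ is $C^1$ for $s>0$ (see \cite{Kim}, \cite{PS} and \cite[Sections 2--3]{BX} with no jumps).

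For the \emph{Brownian bridge} pinned at zero we have $T=1$, no discounting, and
\[
G=\e^x,\qquad \ub(s)=s/2,\qquad f=\e^x\big(x/s-\tfrac12\big)^+ .
\]
By \cite[Sections 3--5]{DM}, the boundary is finite and continuous with $b(0)=0$, the value is $C^1$ for $s>0$, and \eqref{eq:eep} holds.\footnote{Some estimates in \cite{DM} use the process $\sqrt{1-u}\,W_u$, which has the marginals of a standard Brownian bridge but not its law. They rely only on scaling and on exponential moments of the supremum, and they hold with the bridge in its place.} Here we use the rectangle rule without the node $s=0$, where $f$ is not defined. Thus $\theta=w_0=0$ and $V_1\equiv1$.

\section{Convergence of the values and of the stopping sets}\label{sec:value}

In this section we use calendar time $t\in[0,T]$ and any filtration $(\cF_t)$ satisfying the usual conditions. An integer subscript $j$ refers to the time $jh$, and $\E_j:=\E[\,\cdot\,|\cF_{jh}]$. Let $G$ be an adapted c\`adl\`ag process with integrable supremum norm, $v$ its Snell envelope, and $f\ge0$ a progressive process. Given events $D_j\in\cF_{jh}$, the scheme \eqref{eq:scheme} becomes
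\begin{equation}\label{eq:Y}
V_j=\E_jY_{j+1},\qquad Y_j=V_j+hf_j\ind_{D_j},\qquad j<N,
\end{equation}
with $Y_N=G_N+w_0hf_N\ind_{D_N}$.

\begin{theorem}\label{thm:value}
Assume that $f\le\bar f$, that $G_t+\int_0^tf_u\ud u$ is a sub-martingale, and that $G_j-\E_jG_{j+1}\le hf_j+\Lambda h^2$, for constants $\bar f,\Lambda\ge0$. Assume that for some $\kappa\ge0$ and all $j<N$
\begin{equation}\label{eq:tol}
V_j\le G_j+\kappa\ \text{ on }D_j,\qquad V_j\ge G_j-\kappa\ \text{ on }\{f_j>0\}\setminus D_j .
\end{equation}
\begin{enumerate}[(i)]
\item For all $i<N$ we have $|V_i-v_i|\le\kappa+(\bar f+\Lambda T)h$.
\item Suppose also that $f$ is continuous in probability, that $v_t+\int_0^tf_u\ind_{\{v_u=G_u\}}\ud u$ is a martingale, and that $\kappa\to0$ as $h\to0$. Then
\[
\lim_{h\to0}\E\int_0^Tf_t\,\big|\ind_{D_{\lfloor t/h\rfloor}}-\ind_{\{v_t=G_t\}}\big|\,\ud t=0 .
\]
\end{enumerate}
\end{theorem}

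The choice $D_j=\{V_j\le G_j\}$, which belongs to the approach of \cite{BG} and \cite{BKR}, satisfies \eqref{eq:tol} with $\kappa=0$. For a put on a basket whose discounted price is a martingale, it gives an error of at most $rKh$ in every model. For the half-lines produced by \eqref{eq:root}, the first condition in \eqref{eq:tol} needs a proof, which we give in Section \ref{sec:appl}.

The next lemma will also be used for unbounded $f$.

\begin{lemma}\label{lem:value}
Let $G_j$ and $f_j\ge0$ be integrable adapted sequences, and let \eqref{eq:Y} hold with any integrable $Y_N\ge G_N$. Set $\Delta_j=(G_j-\E_jG_{j+1}-hf_j)^+$ and fix $i<N$.
\begin{enumerate}[(i)]
\item $V_i=\E_iY_\varsigma$, where $\varsigma$ is the first $j>i$ such that $D_j$ occurs or $j=N$.
\item Under the second condition in \eqref{eq:tol}, $V_i\ge\E_i\big[G_\tau-\kappa-\sum_{i<j<N}\Delta_j\big]$ for every stopping time $\tau$ with values in $\{i+1,\dots,N\}$.
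\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $(Y_j)_{j>i}$ is a super-martingale, and a martingale up to $\varsigma$. This gives (i).

For (ii), let $M_j=Y_j+\kappa+\E_j\sum_{j\le l<N}\Delta_l$. This is a super-martingale, so it suffices to show that $M_j\ge G_j$. The inequality holds for $j=N$, and by assumption it holds on $\{f_j>0\}\setminus D_j$. Elsewhere $Y_j=V_j+hf_j$, so backward induction gives
\[
M_j=\E_jM_{j+1}+hf_j+\Delta_j\ge\E_jG_{j+1}+hf_j+\Delta_j\ge G_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value}]
Since $Y_\varsigma\le G_\varsigma+\kappa+\bar fh$, we have $V_i\le v_i+\kappa+\bar fh$. Given a stopping time $\tau\in[ih,T]$, let $\tau'$ be the first grid point strictly after $\tau$, or $T$ if $\tau=T$. The sub-martingale property gives
\begin{equation}\label{eq:round}
\E_iG_{\tau'}\ge\E_i\Big[G_\tau-\int_\tau^{\tau'}f_t\,\ud t\Big].
\end{equation}
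Together with Lemma \ref{lem:value}(ii), this proves (i).

For (ii), let $\psi^h_t=f_t(\ind_{D_{\lfloor t/h\rfloor}}-\ind_{\{v_t=G_t\}})$. Fix $t<t'<T$ and a bounded $\cF_t$-measurable $\xi$, and let $ih$ and $jh$ be the first grid points after $t$ and $t'$. Then
\[
\E[\xi(V_i-V_j)]=\E\Big[\xi h\sum_{i<l\le j}f_l\ind_{D_l}\Big],\qquad
\E[\xi(v_i-v_j)]=\E\Big[\xi\int_{ih}^{jh}f_u\ind_{\{v_u=G_u\}}\ud u\Big].
\]
By (i) and the continuity of $f$, we obtain $\E[\xi\int_t^{t'}\psi^h_u\ud u]\to0$. The $\psi^h$ are uniformly bounded, and simple predictable processes are dense among progressive ones in $L^1(\ud t\otimes\P)$. Hence $\E\int_0^TH_t\psi^h_t\ud t\to0$ for every bounded progressive $H$. We conclude by taking $H=\ind_{\{v>G\}}-\ind_{\{v=G\}}$.
\end{proof}

\section{An energy inequality for the rescaled scheme}\label{sec:flat}

Near the boundary we shall measure space in units of $\sqrt h$ and values in units of $hf$. In this section we study the recursion obtained in the limit. Let $\Pi$ be convolution with $g_1$, and set
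\[
\beta:=\lim_{M\to\infty}\frac1{\sqrt{2\pi}}\Big(2\sqrt M-\sum_{j=1}^Mj^{-1/2}\Big)=-\frac{\zeta(1/2)}{\sqrt{2\pi}}=0.5825\ldots
\]
A \emph{flat solution} is a sequence $(Z_n,d_n)_{n\le0}$ of continuous functions $Z_n$ and points $d_n\in(-\infty,+\infty]$ such that
\begin{equation}\label{eq:flat}
Z_{n+1}=\Pi\big(Z_n-\ind_{(-\infty,d_n)}\big),\qquad \sup_{n,z}\big|Z_n(z)-(z^-)^2\big|\le C_*,
\end{equation}
with $Z_n\ge0$ on $(-\infty,d_n)$ and $Z_n(d_n)=0$ if $d_n$ is finite. Constants in this section depend only on $C_*$.

\begin{proposition}\label{prop:flat}
For every flat solution and every $M\ge1$ there are $M$ consecutive indices over which $\sum_n\min(d_n^2,1)\le CM^{3/4}$. In particular, for every $\eta>0$ there are arbitrarily long runs of consecutive indices with $|d_n|<\eta$.
\end{proposition}

We need three lemmas. The first gives a stationary solution with $d_n=0$. Define
\[
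\gamma(y)=\frac1y-\frac1{\e^y-1},\qquad R(z)=\frac1{2\pi}\int_\R\frac{1-\cos\xi z}{\xi^2}\,\gamma(\xi^2/2)\,\ud\xi .
\]

\begin{lemma}\label{lem:steady}
The function $R'$ is bounded, and $Z^*(z):=(z^-)^2-R'(z)$ satisfies $Z^*=\Pi(Z^*-\ind_{(-\infty,0)})$.
\end{lemma}

\begin{proof}
The function $\gamma$ decreases from $1/2$ to $0$ and $\gamma(y)\le 1/y$. Thus $R'$ is a Dirichlet integral, which is bounded and tends to $1/4$ at $+\infty$. The Fourier transform of $(Z^*)'''$ is $-2+\xi^2\gamma(\xi^2/2)=-\xi^2/(\e^{\xi^2/2}-1)$. This shows that the two sides of the identity have the same third derivative. Their difference is therefore a polynomial, and it tends to zero at $+\infty$.
\end{proof}

Set $W_n=Z_n-Z^*$ and $\varphi_n=\ind_{(-\infty,d_n)}-\ind_{(-\infty,0)}$. Then $|W_n|\le C$ and
\begin{equation}\label{eq:flatW}
W_n=\Pi^kW_{n-k}-\sum_{j=1}^k\Pi^j\varphi_{n-j},\qquad k\ge0 .
\end{equation}
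The even and odd parts of $\varphi_n$ are
\[
\varphi_n^e(z)=\tfrac12\operatorname{sgn}(d_n)\ind_{\{|z|<|d_n|\}},\qquad
\varphi_n^o(z)=\tfrac12\operatorname{sgn}(z)\ind_{\{|z|<|d_n|\}}.
\]
We shall use twice that the odd part does not depend on the sign of $d_n$.

\begin{lemma}\label{lem:slope}
For every flat solution, every $n\le0$ and every $M\ge1$,
\begin{gather}
\sum_{M\le j<2M}\min(d_{n-j}^2,M)\le CM,\label{eq:dipole}\\
Z_n'(z)=z-\beta-\sum_{j\ge1}\big(g_j(0)-g_j(z-d_{n-j})\big)\le z-\beta .\label{eq:slope}
\end{gather}
\end{lemma}

\begin{proof}
Take the odd part of \eqref{eq:flatW} with $k=2M$ at $z=\sqrt M$. This gives
\[
\sum_{j=1}^{2M}\int_0^{|d_{n-j}|}\big(g_j(\sqrt M-y)-g_j(\sqrt M+y)\big)\ud y\le C .
\]
The integrands are non-negative. They exceed $cy/M$ when $M\le j<2M$ and $y\le\sqrt M$, and \eqref{eq:dipole} follows.

Iterating \eqref{eq:flat} and differentiating, we get $Z_n'(z)=(\Pi^MZ_{n-M})'(z)+\sum_{j\le M}g_j(z-d_{n-j})$. By the bound in \eqref{eq:flat}, the first term equals
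\[
z-\int|z+y|g_M(y)\ud y+O(M^{-1/2})=z-\frac{2\sqrt M}{\sqrt{2\pi}}+o(1).
\]
Letting $M\to\infty$ gives \eqref{eq:slope}.
\end{proof}

The energy that an oscillating boundary can create will be measured by
\[
L(d):=\frac1{2\pi}\int_\R\frac{\sin^2\xi d}{\xi^2}\,\frac{\ud\xi}{\e^{\xi^2/2}+1}
=\frac1{2\pi}\int_\R\frac{1-\cos\xi d}{\xi^2}\,\frac{\ud\xi}{\e^{\xi^2/8}+1}.
\]
The third lemma shows that each step dissipates more than this. We write $\langle\cdot,\cdot\rangle$ for the integral of a product over $\R$.

\begin{lemma}\label{lem:gain}
If $d_n$ is finite, then $\langle\varphi_n,W_n\rangle-L(d_n)\ge\big(\frac1{12}-\frac2{9\pi}\big)\min(d_n^2,\frac14)$. The constant is positive.
\end{lemma}

\begin{proof}
Write $d=d_n$. We have $\langle\varphi_n,W_n\rangle=\int_0^dZ_n-\int_0^dZ^*\ge\int_0^dZ_n+R(d)$.

\emph{Step 1.} (The integral of $Z_n$). If $d<0$, then $Z_n(d)=0$ and \eqref{eq:slope} give $\int_0^dZ_n\ge\beta d^2/2$. If $d\ge0$, let $a=\min(d,\beta)$. Since $Z_n\ge0$ on $[0,d]$, \eqref{eq:slope} gives $Z_n(z)\ge\int_z^a(\beta-y)\ud y$ on $[0,a]$, so that $\int_0^dZ_n\ge\beta a^2/2-a^3/3\ge\beta a^2/6$. As $\beta>1/2$, in both cases
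\begin{equation}\label{eq:gain}
\int_0^dZ_n(z)\ud z\ge\tfrac1{12}\min(d^2,\tfrac14).
\end{equation}

\emph{Step 2.} (Comparison of $L$ and $R$). We claim that
\begin{equation}\label{eq:symbol}
\frac1{\e^{y/4}+1}-\gamma(y)\le\frac y{48}\ind_{\{y\le8\}},\qquad y>0 .
\end{equation}
The inequality $\gamma(y)\ge1/(\e^{y/3}+1)$ is equivalent to $\coth(y/2)-\tanh(y/6)\le2/y$. With $t=y/3$, this is $3t\cosh t\le\sinh2t+\sinh t$, which holds term by term in the Taylor series because $3(2k+1)\le2^{2k+1}+1$. The function $1/(\e^t+1)$ has Lipschitz constant $1/4$, so the left-hand side of \eqref{eq:symbol} is at most $y/48$. For $y\ge8$ we have $y\gamma(y)>0.99$, whereas $y/(\e^{y/4}+1)\le8/(\e^2+1)<0.96$. This proves \eqref{eq:symbol}.

Using \eqref{eq:symbol} with $y=\xi^2/2$, and then $1-\frac{\sin t}t\le\min(\frac{t^2}6,\frac43)$, we obtain
\[
L(d)-R(d)\le\frac1{192\pi}\int_{-4}^4(1-\cos\xi d)\ud\xi=\frac1{24\pi}\Big(1-\frac{\sin4d}{4d}\Big)\le\frac1{9\pi}\min(d^2,\tfrac12).
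\]
The last expression is at most $\frac2{9\pi}\min(d^2,\frac14)$, and we conclude by \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
\emph{Step 1.} (Choice of the indices). Let $C_1$ be an integer for which \eqref{eq:dipole} holds, and let $M'=(C_1+1)M$. At most $C_1$ indices $j\in[M',2M')$ have $d_{-j}^2\ge M'$. Hence there is a block of $M$ consecutive indices containing none of them. We relabel it as $0,\dots,M-1$, so that $\sum_{0\le n<M}d_n^2\le CM$. All sums below are over this block. By \eqref{eq:flatW},
\begin{equation}\label{eq:energy}
\sum_n\langle\varphi_n,W_n\rangle+\sum_{m<n}\langle\varphi_n,\Pi^{n-m}\varphi_m\rangle=\sum_n\langle\varphi_n,\Pi^nW_0\rangle .
\end{equation}

\emph{Step 2.} (The double sum). The operator $\Pi$ preserves parity. We have $\langle\varphi^o_n,\Pi^j\varphi^o_m\rangle\ge0$, because $g_j(z-y)\ge g_j(z+y)$ for $y,z>0$. For the even parts we use that, for real numbers $u_n$ and $0\le\rho<1$,
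\[
\sum_{m<n}\rho^{n-m}u_nu_m\ge-\frac\rho{1+\rho}\sum_nu_n^2 .
\]
This holds because the Toeplitz matrix $(\rho^{|n-m|})$ has symbol at least $(1-\rho)/(1+\rho)$. The Fourier transform of $\varphi_n^e$ is $\sin(\xi d_n)/\xi$. Taking $\rho=\e^{-\xi^2/2}$ and applying Plancherel's identity, we find that the double sum in \eqref{eq:energy} is at least $-\sum_nL(d_n)$.

\emph{Step 3.} (The right-hand side). Let $p_n=\Pi^nW_0(0)$. Since $W_0$ is bounded, we have $|p_{n+1}-p_n|\le C/(n+1)$ and $|\Pi^nW_0(z)-p_n|\le C\min(1,|z|/\sqrt n)$. By the Cauchy--Schwarz inequality,
\[
\sum_n\big|\langle\varphi_n,\Pi^nW_0\rangle-d_np_n\big|\le C\sum_{n<\sqrt M}|d_n|+CM^{-1/4}\sum_nd_n^2\le CM^{3/4}.
\]
Next we sum the identity $\langle W_{n+1},g_M\rangle=\langle W_n-\varphi_n,g_{M+1}\rangle$ over $n<k$, where $k\le M$. As $\|g_{M+1}-g_M\|_{L^1}\le C/M$, we get $|\sum_{n<k}\langle\varphi_n,g_{M+1}\rangle|\le C$. Moreover $\langle\varphi_n,g_{M+1}\rangle=d_ng_{M+1}(0)+O(d_n^2/M)$. Therefore $|\sum_{n<k}d_n|\le C\sqrt M$, and summation by parts gives $|\sum_nd_np_n|\le C\sqrt M\log(2M)$.

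We have shown that $\sum_n(\langle\varphi_n,W_n\rangle-L(d_n))\le CM^{3/4}$. Lemma \ref{lem:gain} completes the proof.
\end{proof}

\section{Convergence of the boundary}\label{sec:boundary}

Fix $I=[s_-,s_+]\subset(0,T]$ and let $\Gamma$ be the graph of $b$ over $I$. We write $C_b^\infty$ for the bounded smooth functions with bounded derivatives of all orders. Our assumptions concern only the strip $I\times\R$.

\begin{enumerate}
\item[(A1)] The discounted generator of $X$ is $\cL=\frac12\partial_{xx}+\mu\partial_x-r$, with $\mu\in C_b^\infty$ and $r\ge0$. The kernel of $P_{s,s'}$ is
\[
p(s,x;s',x')=\fa(s,x;s',x')\,g_{s-s'}(x-x'),
\]
where $\fa$ is smooth and positive for $s'\le s$, $\fa(s,x;s,x)=1$, and $\fa$ and each of its derivatives are $O(\e^{C|x-x'|})$.
\item[(A2)] The curves $\ub<b$ are continuous. The functions $G$ and $v$ are bounded and continuous, with $v>G$ for $\ub\le x<b$ and $v=G$ for $x\ge b$, and \eqref{eq:eep} holds on $I$. The function $f\ge0$ agrees with a function in $C_b^\infty$ on a neighbourhood of $\{x\ge b\}$. Near $\Gamma$, $G$ is smooth, $v$ is $C^1$ and $f=(\partial_s-\cL)G>0$.
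\end{enumerate}
Assumption (A1) is immediate for constant $\mu$. The scheme commutes with Doob transforms, so this case also covers Brownian bridges.

We say that an estimate holds \emph{away from $s_-$} if, for each $s'>s_-$, it holds on $[s',s_+]$ for all small $h$, with constants depending on $s'$.

\begin{theorem}\label{thm:boundary}
Assume (A1) and (A2), and let $(V_n,b_n)$ be given by \eqref{eq:scheme}--\eqref{eq:root}. Suppose that
\[
\max_{s_n\in I}\|V_n-v(s_n,\cdot)\|_\infty\le\eps,\qquad\text{where }h\le\eps=\eps(h)=o(\sqrt h).
\]
Then, away from $s_-$,
\[
|b_n-b(s_n)|\le C\eps\qquad\text{and}\qquad\|V_n-v(s_n,\cdot)\|_\infty\ge ch .
\]
\end{theorem}

We prepare the proof with four lemmas. Throughout, $u=v-G$ and $y=x-b(s)$. The first lemma combines two classical arguments, from \cite{Caffarelli} and \cite{Schaeffer}.

\begin{lemma}\label{lem:smooth}
On $(s_-,s_+]$ the boundary $b$ is smooth, and $u$ is smooth up to $\Gamma$ from the left. Away from $s_-$ and near $\Gamma$, we have $u=f(s,b(s))(y^-)^2+O(|y|^3)$.
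\end{lemma}

\begin{proof}
Let $\cH=\partial_s-\cL$. To the left of $\Gamma$ and near it, $\cH u=-f$ by \eqref{eq:eep}, and $\cH u_x$, $\cH u_s$ are bounded. The functions $u,u_x,u_s$ vanish on $\Gamma$, so $u_{xx}\to2f$ there. For $(s^0,x^0)$ just to the left of $\Gamma$ and $\eta\in(0,1]$, consider
\[
\psi=-u_x\pm\eta u_s-Au+(s-s^0)^2+(x-x^0)^2 .
\]
We have $\cH\psi\ge0$ for a large constant $A$. In a sufficiently thin strip to the left of $\Gamma$ we also have $-u_x\ge Au$. Hence, for a small fixed $\rho$ and then a small $\eta$, the function $\psi$ is non-negative on the parabolic boundary of the set of points within distance $\rho$ of $(s^0,x^0)$ that have $s<s^0$ and $y<0$. The maximum principle gives $\eta|u_s|\le-u_x$ at $(s^0,x^0)$. The level curves of $u$ are therefore uniformly Lipschitz, and so $b$ is locally Lipschitz.

In the coordinates $(s,y)$, the functions $u_x$ and $u_s$ solve parabolic equations with bounded drift $\mu+b'$ and vanish at $y=0$. By $L^p$ estimates (see \cite{Lieberman}), $u_{xx}$ and $u_{sx}$ are H\"older continuous up to $\Gamma$. Then $b'=-u_{sx}/(2f)$ is H\"older continuous. Repeated use of Schauder estimates and of this identity gives smoothness.
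\end{proof}

After increasing $s_-$ slightly, we may assume that the lemma holds on all of $I$. In particular $u\ge cy^2$ for $\ub\le x\le b$. Since $F_n\ge u-\eps$, it follows that $b_n\ge b(s_n)-C\sqrt\eps$. From now on we can therefore replace $f$ by its extension in $C_b^\infty$. We have no upper bound on $b_n$ yet.

Let $n_*$ be the first index with $s_n\in I$. Define $\widetilde V_n$, for $n\ge n_*$, by the recursion \eqref{eq:scheme} with $b(s_n)$ in place of $b_n$, starting from $\widetilde V_{n_*}=v(s_{n_*},\cdot)$.

\begin{lemma}\label{lem:quad}
We have $\|\widetilde V_n-v(s_n,\cdot)\|_\infty\le Ch$. Away from $s_-$,
\[
\widetilde V_n(b(s_n))-v(s_n,b(s_n))=h\varrho_h(s_n)+O(h^{3/2}),
\]
where $\varrho_h$ is bounded and Lipschitz, uniformly in $h$.
\end{lemma}

\begin{proof}
Let $s=s_n$ and $t_*=s-s_{n_*}$. The difference $\widetilde V_n(x)-v(s,x)$ is the error of the right-endpoint rule on $[0,t_*]$ for
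\[
\Theta(t)=\int_{\omega(t)}^\infty\fa(s,x;s-t,x+\sqrt t z)f(s-t,x+\sqrt tz)g_1(z)\ud z,\qquad\omega(t)=\frac{b(s-t)-x}{\sqrt t}.
\]
Here $\omega=-y/\sqrt t+O(\sqrt t)$ and $\omega'=-\omega/(2t)+O(t^{-1/2})$. Thus $|\Theta'(t)|\le Ct^{-1/2}+C|y|t^{-3/2}\e^{-y^2/(4t)}$. The total variation of $\Theta$ is bounded uniformly in $x$, which gives the first claim.

For $x=b(s)$, $\Theta$ is a smooth function of $(s,\sqrt t)$. Hence $|\Theta(t)-\Theta(0)|\le C\sqrt t$ and $|\Theta''(t)|\le Ct^{-3/2}$, and the trapezoidal rule has error $O(h^{3/2})$. The second claim follows with $\varrho_h=\frac12(\Theta(t_*)-\Theta(0))$.
\end{proof}

In the rest of this section we set $W_n=V_n-\widetilde V_n$ and $\varphi_n=\ind_{(-\infty,b_n)}-\ind_{(-\infty,b(s_n))}$. Then
\begin{equation}\label{eq:W}
W_{n+1}=P_{n+1,n}(W_n-hf\varphi_n),\qquad|W_n|\le C_2\eps,\qquad F_n=u+W_n+O(h),
\end{equation}
for some constant $C_2$. The next lemma improves the bound on $W_n$ near $\Gamma$. It is immediate if $\eps=O(h)$.

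\begin{lemma}\label{lem:barrier}
Away from $s_-$ we have $|W_n|\le C(h+\eps|y|)$, and there is $C_0\ge2$ such that $b_n>b(s_n)-C_0\sqrt h$.
\end{lemma}

\begin{proof}
\emph{Step 1.} (A barrier). Choose $\rho,c_0>0$ with $f\ge c_0$ for $|y|\le2\rho$. Given $s_-<s'<s''$, let $\chi\ge0$ be smooth, equal to $C_2$ for $s\le s'$ and to $0$ for $s\ge s''$. For $y_0=\pm\sqrt h$ define
\[
\Psi(s,x)=\chi(s)+A\big(1-\e^{-k|y-y_0|}\big),\qquad\cS=\{|y-y_0|<\sqrt h\}.
\]
We take $k>2\sup|\mu+b'|+2$. We then take $A$ so large that $\Psi\ge C_2$ for $|y|\ge\rho$, and $(\cL-\partial_s)\Psi\le-1$ for $|y|\le2\rho$, $y\ne y_0$.

Apply the It\^o--Tanaka formula over one step, from a point with $|y|\le\rho$. For small $h$ the absolutely continuous part has non-positive expectation. With $D=(|y-y_0|-\sqrt h/2)^+$, the local time term gives
\begin{align*}
P_{n+1,n}\Psi-\Psi(s_{n+1},x)&\le C\int_{s_n}^{s_{n+1}}p(s_{n+1},x;t,b(t)+y_0)\,\ud t\\
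&\le C\sqrt h\,\e^{-D^2/(2h)}\le C\sqrt h\,P_{n+1,n}\ind_\cS .
\end{align*}
Let $H_n=Mh+\eps\Psi(s_n,\cdot)$, where $M>0$. Since $\eps\sqrt h=o(h)$, we obtain $P_{n+1,n}(H_n-c_0h\ind_\cS)\le H_{n+1}$ for $|y|\le\rho$. Also, $|W_n|\le H_n$ whenever $|y|\ge\rho$ or $s_n\le s'$. For either sign, the inequality $\pm W_n\le H_n$ therefore follows by induction if its validity up to the index $n$ implies
\begin{equation}\label{eq:star}
\pm(W_n-hf\varphi_n)\le H_n-c_0h\ind_\cS .
\end{equation}

\emph{Step 2.} (Lower bound). Take the minus sign and $y_0=-\sqrt h$. At points with $x<b_n$ and $y>-2\sqrt h$ we have $F_n>0$ and $u\le Ch$. Hence $-W_n\le Ch$ there, and \eqref{eq:star} holds for large $M$. At all other points $\varphi_n\le0$, and $\varphi_n=-1$ at those which lie in $\cS$. So \eqref{eq:star} holds everywhere.

It follows that $W_n\ge-C(h+\eps|y|)$ away from $s_-$. Then $F_n\ge cy^2-C(h+\eps|y|)$ for $\ub\le x\le b$, which gives the bound on $b_n$.

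\emph{Step 3.} (Upper bound). Take the plus sign and $y_0=\sqrt h$, and choose $s'$ in the interior of an interval on which Step 2 applies. If $b_n\ge b(s_n)+2\sqrt h$, then $\varphi_n\ge\ind_\cS$ and \eqref{eq:star} is clear.

Otherwise $|b_n-b(s_n)|\le C_0\sqrt h$ and $F_n(b_n)=0$, so $W_n(b_n)\le Ch$. Let $m=Mh+\eps\chi(s_n)$, and fix an integer $J$. For small $h$, Step 2 and the induction hypothesis give $|W_{n-J}|\le m+C(h+\eps|y|)$. We differentiate
\[
W_n=P_{n,n-J}W_{n-J}-h\sum_{j=1}^JP_{n,n-j}(f\varphi_{n-j})
\]
and find, for $|y|\le C_0\sqrt h$, that $|W_n'|\le Cm/\sqrt{Jh}+C\sqrt{Jh}$. On that interval, therefore,
\[
W_n\le CJ^{-1/2}m+C\sqrt J\,h,
\]
with $C$ independent of $J$ and $M$. Recall that $H_n\ge m$. Choosing first $J$ and then $M$ large, we obtain \eqref{eq:star} for $|y|\le C_0\sqrt h$. Elsewhere $\varphi_n=\ind_\cS=0$.
\end{proof}

We now rescale. Let $f_n=f(s_n,b(s_n))$ and
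\[
Z_n(z)=\frac{F_n(b(s_n)+\sqrt hz)}{hf_n},\qquad d_n=\frac{b_n-b(s_n)}{\sqrt h}.
\]

\begin{lemma}\label{lem:compact}
Fix $s_-<s'<s''\le s_+$. Each of the following holds for all small $h$.
\begin{enumerate}[(i)]
\item If $s_n\ge s'$, then $Z_n'\le-c$ on $[-C_0,\frac12]$.
\item Given $\delta>0$, let $\eta$ be small enough and $J$ large enough, independently of $h$. If $s_n\ge s'$ and $|d_{n-j}|\le\eta$ for $1\le j\le J$, then $|Z_n'+\beta|\le\delta\beta$ on $[-\eta,\eta]$.
\item Given $\eta>0$ and $M\ge1$, there are $M$ consecutive indices with $s_n\in[s',s'']$ and $|d_n|\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:smooth} and \ref{lem:barrier}, we have $|Z_n(z)|\le C(1+z^2)$ on $\R$, and $|Z_n(z)-(z^-)^2|\le C_*+o(1)$ on compact sets. Since $f=(\partial_s-\cL)G$ near $\Gamma$,
\[
F_{n+1}=P_{n+1,n}\big(F_n-hf\ind_{(-\infty,b_n)}\big)+O(h^2)\qquad\text{in $C^1$ near $\Gamma$.}
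\]
In the variable $z$, the kernel of $P_{n+1,n}$ and its derivative converge to those of $\Pi$, with uniform Gaussian bounds. Here we use $b(s_{n+1})-b(s_n)=O(h)$. In particular the $Z_n$ are bounded in $C^1_{\rm loc}$.

Take any sequence $h\to0$ and indices $n=n(h)$ with $s_n\in[s',s_+]$. Along a subsequence, for every $k\le0$, the functions $Z_{n+k}$ converge locally uniformly and the points $d_{n+k}$ converge in $[-C_0,+\infty]$. The recursion shows that the convergence holds in $C^1_{\rm loc}$. By \eqref{eq:root}, the limit is a flat solution with constant $C_*$.

It therefore suffices to check the three claims, with strict inequalities, for flat solutions. Claim (i) follows from \eqref{eq:slope}. Claim (iii) follows from Proposition \ref{prop:flat}, on taking $s_{n(h)}\to(s'+s'')/2$. For (ii), note that
\[
0\le g_j(0)-g_j(z-d)\le Cj^{-3/2}\min\big((z-d)^2,j\big).
\]
For $|z|\le\eta\le1$, the terms with $j\le J$ in \eqref{eq:slope} add up to at most $C\eta^2$. By \eqref{eq:dipole}, the others add up to at most $CJ^{-1/2}$.
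\end{proof}

It remains to show that the boundary cannot escape after a long run of small errors, and that the error then decays.

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
By Lemma \ref{lem:compact}(i), $Z_n$ falls by at least $c/2$ on $[0,\frac12]$, where $u=0$. This gives the lower bound on $\|V_n-v(s_n,\cdot)\|_\infty$.

For the upper bound on the boundary error, fix $s_-<s'<s''<s_+$. We shall choose $\delta,\eta\in(0,\frac12]$ and $J$ as in Lemma \ref{lem:compact}(ii), and later $M>J$. Let $n_0$ be the first index of a run given by Lemma \ref{lem:compact}(iii). We shift all indices by $n_0$, so that $|d_k|\le\eta$ for $0\le k<M$. Set
\[
\hat d_k=Z_k(0)/\beta,\qquad\eps'=\eps/\sqrt h,\qquad\omega_k=(k+1)^{-1/2}+\eps' .
\]
Note that $\sqrt h\le\eps'\to0$. Below, $C$ does not depend on $\delta,\eta,J,M$.

\emph{Step 1.} (The discrete Abel kernel). Let $a_0=\beta$ and $a_j=(2\pi j)^{-1/2}$ for $j\ge1$. Let $\alpha$ be the inverse of $a$ under convolution of sequences. We have $a_j^2\le a_{j-1}a_{j+1}$ for all $j\ge1$; for $j=1$ this is the inequality $\beta\ge\pi^{-1/2}=0.564\ldots$ Kaluza's theorem \cite{Kaluza} states that the inverse of such a positive sequence has $\alpha_j\le0$ for $j\ge1$. Since $\sum a_j=\infty$, we have $\sum\alpha_j=0$.

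The partial sums $\bar\alpha_j=\sum_{i\le j}\alpha_i$ thus decrease to zero. They satisfy $\bar\alpha*a\equiv1$, whence
\begin{equation}\label{eq:alpha}
\sum_{i>j}|\alpha_i|=\bar\alpha_j\le\Big(\sum_{i\le j}a_i\Big)^{-1}\le C(j+1)^{-1/2}.
\end{equation}
Splitting the sum at $j=k/2$, we see that $(|\alpha|*\omega)_k\le C\omega_k$. The same bound holds with the kernel $j^{-3/2}$ in place of $|\alpha|$. As $kh\le T$, it also holds with the kernel $\sqrt h\,j^{-1/2}$.

\emph{Step 2.} (The error equation). Suppose that $|d_m|\le\eta$ for $0\le m<k$. Because $b$ is smooth, we can write
\[
p(s,b(s);t,b(t)+y)\,\frac{f(t,b(t)+y)}{f(s,b(s))}=\fk(s,t,y)\,g_{s-t}(y),
\]
where $\fk$ is smooth for $t\le s$ and $\fk(s,s,0)=1$. Iterating \eqref{eq:W} from the index $0$ and using Lemma \ref{lem:quad}, we obtain
\[
\beta\hat d_k=Q_k-\sum_{m<k}\int_0^{d_m}\fk(s_k,s_m,\sqrt hz)\,g_{k-m}(z)\,\ud z+O(\sqrt h),
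\]
where $Q_k=\theta+\big(\varrho_h(s_k)+h^{-1}P_{k,0}W_0(b(s_k))\big)/f_k$. Expanding the integrals gives
\begin{equation}\label{eq:error}
\beta\hat d_k+\sum_{m<k}a_{k-m}d_m=Q_k-E_k+N_k,
\end{equation}
with
\begin{align*}
E_k&=\sum_{m<k}\big(\fk(s_k,s_m,0)-1\big)a_{k-m}d_m,\\
|N_k|&\le C\sqrt h+C\eta\sum_{m<k}\big((k-m)^{-3/2}+\sqrt h\,(k-m)^{-1/2}\big)|d_m| .
\end{align*}
Equation \eqref{eq:error} also holds at all earlier indices. Convolving with $\alpha$ and using $\beta\alpha_0=1$, we find
\begin{equation}\label{eq:predict}
\hat d_k=\big(\alpha*(Q-E+N)\big)_k+\beta\sum_{m<k}\alpha_{k-m}(d_m-\hat d_m).
\end{equation}
This identity does not involve $d_k$.

\emph{Step 3.} (The terms in \eqref{eq:predict}). The kernel $p(s,b(s);t,b(t)+y)$ is bounded by $Cg_{2(s-t)}(y)$, and its derivative in $s$ by $C(s-t)^{-1}g_{2(s-t)}(y)$. Lemma \ref{lem:barrier} then gives
\[
|Q_k|+(k+1)|Q_{k+1}-Q_k|\le C\sqrt{k+1}\,\omega_k .
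\]
Set $Q_m=0$ for $m<0$ and write $(\alpha*Q)_k=\sum_{j\ge1}\alpha_j(Q_{k-j}-Q_k)$. By \eqref{eq:alpha}, $\sum_{j\le k}j|\alpha_j|\le C\sqrt k$. Splitting again at $j=k/2$, we obtain $|(\alpha*Q)_k|\le C\omega_k$.

The coefficient of $d_m$ in $E_k$ is $h\sqrt{k-m}$ times a smooth function of $(s_k,s_m)$. Hence $|E_k-E_{k-1}|\le Ch\sum_{m<k}(k-m)^{-1/2}|d_m|$. Summation by parts and \eqref{eq:alpha} give
\[
|(\alpha*E)_k|\le Ch\sum_{m<k}|d_m| .
\]

Finally, $|d_m-\hat d_m|\le C$ for $m<J$. For $J\le m<k$, Lemma \ref{lem:compact}(ii) and $Z_m(d_m)=0$ give $|d_m-\hat d_m|\le\delta|d_m|$.

\emph{Step 4.} (Induction). We show that, for suitable constants $\lambda\ge1$ and $A\ge\sqrt J$,
\begin{equation}\label{eq:induction}
|d_k|\le\min\big(\eta,\,A\e^{\lambda kh}\omega_k\big)\qquad\text{as long as }s_k\le s_+ .
\end{equation}
This is true for $k<J$. Let $k\ge J$ and assume it for all smaller indices. We have $h\sum_{m<k}\e^{\lambda mh}\omega_m\le C\lambda^{-1/2}\e^{\lambda kh}\omega_k$. Thus Steps 1--3 yield
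\[
|\hat d_k|\le C_J\,\omega_k+C\big(\delta+\eta+\lambda^{-1/2}\big)A\e^{\lambda kh}\omega_k ,
\]
where $C_J$ depends on $J$, and neither constant depends on $\lambda$, $A$ or $M$. Choose $\delta$, then $\eta$ and $J$, then $\lambda$, so that $C(\delta+\eta+\lambda^{-1/2})\le\frac14$. Next choose $A\ge4C_J$. Then $|\hat d_k|\le\frac12A\e^{\lambda kh}\omega_k$. Last, choose $M$ so that $A\e^{\lambda T}\omega_M\le\eta$ for all small $h$.

By Lemma \ref{lem:compact}(ii), $Z_k'\le-\beta/2$ on $[-\eta,\eta]$. If $k<M$, we already know that $|d_k|\le\eta$. If $k\ge M$, then $|Z_k(0)|\le\beta\eta/2$, so $Z_k$ has a zero in $[-\eta,\eta]$. Since $d_k>-C_0$ and $Z_k$ is strictly decreasing on $[-C_0,\frac12]$, this zero is $d_k$. In both cases $|d_k|\le2|\hat d_k|$, and \eqref{eq:induction} follows.

When $s_k-s''$ is bounded below by a positive constant, we have $k\ge c/h$, so $\omega_k\le C\eps'$. Then \eqref{eq:induction} gives $|b_k-b(s_k)|\le C\eps$. The theorem follows because $s''>s_-$ is arbitrary.
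\end{proof}

\section{The American put and the Brownian bridge}\label{sec:appl}

To apply Theorem \ref{thm:boundary} we must bound $V_n-G$ beyond the first root. We use the simplest case of the variation diminishing property (see \cite{Karlin}).

\begin{enumerate}
\item[(VD)] Let $\psi$ have at most exponential growth and not vanish almost everywhere. If $\psi\ge0$ on $(-\infty,a)$ and $\psi\le0$ on $(a,\infty)$, then $g_t*\psi$ has at most one zero. If it has one, it is positive to the left and negative to the right of it.
\end{enumerate}
Indeed, $(g_t*\psi)(x)/g_t(x-a)$ is strictly decreasing.

\subsection{The American put}
Here we regard all functions as functions of the price $S$.

\begin{theorem}\label{thm:put}
Let $r>0$ and $q\ge0$, and use the rectangle or the trapezoidal rule. For all small $h$ we have $B_n>0$ for every $n$, and
\[
\max_{n\le N}\|V_n-v(s_n,\cdot)\|_\infty\le Ch .
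\]
For every $s'>0$ there are $c',C'>0$ such that, for small $h$ and $s_n\ge s'$,
\[
|B_n-B(s_n)|\le C'h\qquad\text{and}\qquad\|V_n-v(s_n,\cdot)\|_\infty\ge c'h .
\]
If $q\le r$ and $rh\le1$, then $B_n$ is the only root of \eqref{eq:discrete} in $(0,K]$, and one can take $C=(1+\theta)rK+\frac12q^2KT$.
\end{theorem}

\begin{proof}
Write $P$ for the one-step operator and $f_0=rK-qS$. Since $P1=\e^{-rh}$ and $PS=\e^{-qh}S$, we have $G-PG\le hf+\frac12q^2Kh^2$. With Tanaka's formula, this shows that the discounted processes satisfy the first set of assumptions of Theorem \ref{thm:value}, with $\bar f=rK$ and $\Lambda=\frac12q^2K$. By \eqref{eq:root}, the second condition in \eqref{eq:tol} holds with $\kappa=\theta rKh$.

Set $U_n^\theta=V_n-(K-S)+\theta hf_0$, which equals $F_n$ on $(0,B_0]$. Then
\begin{equation}\label{eq:putrec}
U^\theta_{n+1}=P\big(U^\theta_n+w_nhf_0\ind_{(0,B_n]}-\ell^\theta\big),
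\end{equation}
where $\ell^\theta=K(1-\theta rh)(\e^{rh}-1)-S(1-\theta qh)(\e^{qh}-1)$ is non-increasing. We have $\ell^\theta-hf_0=K\phi(rh)-S\phi(qh)$, with $\phi(t)=(1-\theta t)(\e^t-1)-t$. For $\theta\le\frac14$, the function $\phi$ is positive and increasing on $(0,1]$. As $\theta+w_0\le1$, induction in \eqref{eq:putrec} gives $U^\theta_n(0+)<0$ for $n\ge1$. Hence $B_n>0$.

\emph{Step 1.} (The case $q\le r$). Now $B_0=K$ and $\ell^\theta\ge hf_0$ on $(0,K]$. Let $\psi_n$ be the function in brackets in \eqref{eq:putrec}. We claim that $\psi_n^+$ is non-decreasing. For $n=0$ this holds because $\psi_0\le0$ on $(0,K]$ and $\psi_0$ is increasing on $(K,\infty)$.

Assume the claim for $n-1$. Applying (VD) to $\psi_{n-1}-\lambda\e^{rh}$ for all $\lambda\ge0$, we see that $(U^\theta_n)^+$ is non-decreasing and that $U^\theta_n$ has at most one zero. Since $U_n^\theta(0+)<0<U_n^\theta(K)$, this zero exists and equals $B_n$. Then $\psi_n\le0$ on $(0,B_n]$ and $\psi_n$ is non-decreasing on $(B_n,\infty)$, which proves the claim. In particular $V_n\le G$ on $(0,B_n]$, and Theorem \ref{thm:value} gives the stated constant.

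\emph{Step 2.} (A lower bound for $q>r$). Let $U_n=V_n-(K-S)$. It satisfies \eqref{eq:putrec} with $\ell^0$ in place of $\ell^\theta$. Choose $C_3$ with $|\ell^0-hf_0|\le C_3h^2$ on $(0,K]$, and set $\kappa_n=C_3nh^2$. We claim that, for small $h$,
\begin{equation}\label{eq:putlow}
U_n\ge\kappa_n\quad\text{on }[B_0,\infty).
\end{equation}
This is clear if $n=0$ or $S\ge2K$. Let $S\in[B_0,2K]$ and $s=s_n>0$. We apply Lemma \ref{lem:value}(ii), with $\kappa=0$, to the discounted gain that equals $K-S-\theta hf_0$ before maturity and $K-S+w_0hf_0^+$ at maturity. For this gain $\E\Delta_j\le Ch^2$. Recall that
\[
\E\big[\e^{-r\tau}(K-S_\tau)\big]-(K-S)=-\E\int_0^\tau\e^{-rt}f_0(S_t)\,\ud t .
\]
Since $f_0(S)\le0$, we have $\E f_0^-(S_t)\ge c\sqrt t$ and $\E f_0^+(S_t)\le\E f_0^-(S_t)+Ct$.

For $n=1$, the choice $\tau=h$ gives $U_1(S)\ge w_0h\E f_0^-(S_h)-Ch^2$. For $n\ge2$ let $t=h\lfloor n/2\rfloor$, and stop at $t$ if $f_0(S_t)>0$ and at maturity otherwise. This gives $U_n(S)\ge(s-t-\theta h)\E f_0^-(S_t)-Cs^2$. In both cases $U_n(S)\ge cs^{3/2}-Cs^2$, which proves \eqref{eq:putlow} for $s$ below some fixed $s^0>0$.

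For $s\ge s^0$, we have $v-(K-S)\ge c$ on $[B_0,2K]$. The lower bound in Theorem \ref{thm:value} uses only the second condition in \eqref{eq:tol}, so $V_n\ge v-Ch$. This proves \eqref{eq:putlow}.

\emph{Step 3.} (An upper bound for $q>r$). We show by induction that $U_n\vee\kappa_n$ is non-decreasing. This holds for $U_0=(S-K)^+$. If it holds for $n$, then $U_n\le\kappa_n$ on $(0,B_n]$, because $U_n(B_n)\le0$. For $\lambda>\kappa_{n+1}$,
\[
U_{n+1}-\lambda=P\big(U_n+w_nhf_0\ind_{(0,B_n]}-\ell^0-\lambda\e^{rh}\big),
\]
and $\ell^0+\lambda\e^{rh}>\kappa_n+hf_0\ge\kappa_n$ on $(0,B_0]$. The bracket is thus negative on $(0,B_n]$. By the same inequality and \eqref{eq:putlow}, on $(B_n,\infty)$ it has the sign of the non-decreasing function $U_n\vee\kappa_n-\ell^0-\lambda\e^{rh}$. By (VD), $\{U_{n+1}>\lambda\}$ is an upper half-line, which completes the induction. Hence \eqref{eq:tol} holds with $\kappa=O(h)$, and Theorem \ref{thm:value} applies.

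\emph{Step 4.} (The boundary). By Section \ref{sec:examples}, (A1) and (A2) hold in the variable $x$ on every interval $[s_-,T]$ with $s_->0$. We conclude by Theorem \ref{thm:boundary}, with $\eps$ a multiple of $h$.
\end{proof}

\subsection{The exponential of a Brownian bridge}
In this example $f$ is singular at the pinning time, and Theorem \ref{thm:value} does not apply directly.

\begin{theorem}\label{thm:bridge}
There is $\nu>0$ with the following property. All $b_n$ are finite and, for every $s'>0$, all small $h$ and $s_n\in[s',1]$,
\[
|V_n(x)-v(s_n,x)|\le C\e^{C|x|}h^{1/2+\nu},\qquad|b_n-b(s_n)|\le Ch^{1/2+\nu},
\]
where $C$ depends only on $s'$.
\end{theorem}

\begin{proof}
We have $V_n(x)=o(\e^x)$ as $x\to\infty$, so $b_n$ is finite. We write $X(s)$ for the position of the bridge at remaining time $s$. If $X(s_n)=x$, then $X(s)$ is Gaussian with mean $xs/s_n$ and variance $s(1-s/s_n)$. Set $z_k=x/k-h/2$, so that $hf(s_k,x)=\e^xz_k^+$. Gaussian integration gives
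\begin{equation}\label{eq:gauss}
P_{k,k-1}\e^x=\e^{x-z_k-h/(2k)},\qquad P_{k+1,k}\,\e^{x+z_k-h/(2k)}=\e^x,\qquad k\ge1 .
\end{equation}
By the first identity, the quantity $\Delta$ of Lemma \ref{lem:value} is at most $\e^{X(s_k)}h/(2k)$ at remaining time $s_k$. For grid-valued stopping times $\tau>0$ we therefore have
\begin{equation}\label{eq:brlow}
V_n(x)\ge\E\,\e^{X_\tau}-C\e^{x^+}h(1+\log n).
\end{equation}

\emph{Step 1.} (Bounds on $b$). We have $s/2<b(s)\le b(1)\sqrt s$ for $0<s\le1$. For the first inequality, start at $x=s/2$, wait for a short time $t$, and wait for a further time $t$ if the bridge is then below $\ub$. By Dynkin's formula this gains at least $ct^{3/2}-Ct^2>0$. For the second, scaling and Jensen's inequality give $v(s,x)\le v(1,x/\sqrt s)^{\sqrt s}$.

\emph{Step 2.} (Lower bound on $V_n$). Let $X(s_n)=x$ with $s_n\ge s'$, and write $C_x$ for $C\e^{C|x|}$. Put $\delta=\sqrt h$ and
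\[
\xi_k=hf(s_k,X(s_k))+\int_{s_{k-1}}^{s_k}f(s,X(s))\,\ud s,\qquad A=\int_\delta^{s_n}f(s,X(s))\ind_{\{X(s)\ge b(s)\}}\ud s .
\]
Since $f\le\e^x|x|/s$, we have $\|\xi_k\|_{L^4}\le C_x\sqrt{h/k}$. Let $\xi=\max_{1\le k\le n}\xi_k$, and let $\xi'$ be the same maximum restricted to $s_k\ge\delta$. Summing fourth powers, we get
\[
\|\xi\|_{L^4}\le C_xh^{1/2},\qquad\|\xi'\|_{L^4}\le C_xh^{5/8}.
\]

The process $\e^{t/2}X(\e^{-t})$ is an ergodic Ornstein--Uhlenbeck process. The time it needs to complete a stay of unit length above the level $b(1)+2$ has an exponential tail, with a prefactor at most $C_x$. During such a stay, $X(s)\ge b(s)$ by Step 1, and $f\ge s^{-1/2}$. If the stay ends before $t=\log(1/\delta)$, then $A\ge\sqrt\delta$. Thus $\P(A<\sqrt\delta)\le C_x\delta^{\nu_0}$ for an absolute constant $\nu_0\in(0,1]$. Also $\P(\xi\ge\sqrt\delta)\le C_xh$. H\"older's inequality gives
\begin{equation}\label{eq:xi}
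\E\big[\xi'+\xi\ind_{\{A\le\xi\}}\big]\le C_xh^{1/2+\nu},\qquad\nu:=\min\big(\tfrac18,\tfrac38\nu_0\big).
\end{equation}

Apply \eqref{eq:round} to the optimal stopping time. Either it occurs with remaining time at least $\delta$, or $A=0$. The integral in \eqref{eq:round} is therefore at most $\xi'+\xi\ind_{\{A=0\}}$. With \eqref{eq:brlow} and \eqref{eq:xi}, we obtain $V_n(x)\ge v(s_n,x)-C_xh^{1/2+\nu}$.

\emph{Step 3.} (The region below $\ub$). Let $U_k=\e^{-x}V_k$ and $\kappa_k=\exp\big(\sum_{1\le j<k}h/(2j)\big)$. We claim that, for small $h$,
\begin{equation}\label{eq:brleft}
U_k(x)\ge\kappa_k\qquad\text{for }k\ge2\text{ and }x\le s_k/2 .
\end{equation}
Let $s=s_k$ and $j=\lfloor k/2\rfloor$. Stop at remaining time $s_j$ if $X(s_j)>0$, and at the pinning time otherwise. Since $h(1+\log k)\le C\sqrt{hs}$, \eqref{eq:brlow} gives
\[
V_k(x)-\kappa_k\e^x\ge1-\e^x+\E X(s_j)^+-C\sqrt{hs}.
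\]
If $x<-\sqrt s$, then $1-\e^x\ge c\sqrt s$. If $-\sqrt s\le x\le s/2$, then $\E X(s_j)^+\ge c\sqrt s$ and $\e^x-1\le s$. This proves \eqref{eq:brleft} for $s$ below some fixed $s^0>0$. For $s\ge s^0$ and $x\le-1$ we use $V_k\ge1$. For $s\ge s^0$ and $-1\le x\le s/2$, Step 1 gives $v-\e^x\ge c$, and we use Step 2.

\emph{Step 4.} (Upper bound on $V_n$). We show by induction that $U_k\vee\kappa_k$ is non-increasing. This holds for $U_1=\e^{-x}$. If it holds for $k$, then $U_k\le\kappa_k$ on $[b_k,\infty)$, because $U_k(b_k)\le1$. Let $\lambda>\kappa_{k+1}$ and $\lambda'=\lambda\e^{-h/(2k)}>\kappa_k$. By \eqref{eq:gauss},
\[
V_{k+1}-\lambda\e^x=P_{k+1,k}\Big[\e^x\big(U_k+z_k\ind_{[b_k,\infty)}-\lambda'\e^{z_k}\big)\Big].
\]
On $[b_k,\infty)$ we have $z_k\ge0$, and the bracket is negative. On $(-\infty,b_k)$ it has the sign of a decreasing function. For $k=1$ this is clear. For $k\ge2$ the function is $U_k\vee\kappa_k-\lambda'\e^{z_k}$: we use \eqref{eq:brleft} where $z_k\le0$, and $\lambda'\e^{z_k}>\kappa_k$ elsewhere. By (VD), $\{U_{k+1}>\lambda\}$ is a lower half-line, which completes the induction.

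Now let $\varsigma$ be as in Lemma \ref{lem:value}(i), measured in elapsed time. We have just seen that $Y_\varsigma\le\kappa_N\e^{X_\varsigma}+hf_\varsigma$, where $f_\varsigma=0$ at the pinning time. By \eqref{eq:eep} and optional sampling,
\[
\E\,\e^{X_\varsigma}\le v(s_n,x)-\E\int_0^\varsigma f\ind_{\{X\ge b\}}\,\ud t .
\]
If the time remaining at $\varsigma$ is at least $\delta$, then $hf_\varsigma\le\xi'$. Otherwise the last integral is at least $A$. Hence
\[
V_n(x)-v(s_n,x)\le C_x(\kappa_N-1)+\E\big[\xi'+\xi\ind_{\{A\le\xi\}}\big]\le C_xh^{1/2+\nu}.
\]

\emph{Step 5.} (The boundary). The bridge has transition density $g_{s-t}(x-x')g_t(x')/g_s(x)$ from remaining time $s$ to remaining time $t$. Multiplying $G$, $v$, $f$ and $V_n$ by $g_s(x)$ turns it into the heat kernel, and leaves $b$ and $b_n$ unchanged. By Section \ref{sec:examples} and Step 1, the transformed problem satisfies (A1) and (A2) on every interval $[s_-,1]$ with $s_->0$. Its error in the value is at most $Ch^{1/2+\nu}$, uniformly in $x$. Theorem \ref{thm:boundary} completes the proof.
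\end{proof}

\subsection{Picard iteration}
Consider the put with $q\le r$. For $\mathbf c\in(0,K]^N$, let $V_n[\mathbf c]$ be given by \eqref{eq:scheme} with exercise prices $K,c_1,\dots,c_{n-1}$, and set
\[
\mathcal T_n[\mathbf c](S)=K-V_n[\mathbf c](S)-\theta h(rK-qS).
\]
As in \cite[Section 6]{DM}, Picard iteration updates all nodes at once, by $c_n^{(k+1)}=\mathcal T_n[\mathbf c^{(k)}](c_n^{(k)})$.

\begin{corollary}\label{cor:picard}
Let $q\le r$ and $rh\le1$, and use either rule. For every $\mathbf c^{(0)}\in(0,K]^N$ and every $n$, we have $c_n^{(k)}\to B_n$ as $k\to\infty$.
\end{corollary}

\begin{proof}
The map $\mathcal T_n[\mathbf c]$ is non-decreasing in $S$ and smaller than $K$ on $(0,K]$. Its limit at zero is $-U^\theta_n(0+)>0$, whatever $\mathbf c$ is. So the iterates stay in a compact subset of $(0,K]^N$.

Suppose the first $n-1$ coordinates converge to $B_1,\dots,B_{n-1}$. Then $\mathcal T_n[\mathbf c^{(k)}](S)\to S-F_n(S)$ locally uniformly. By monotonicity, $\bar c=\limsup_kc_n^{(k)}$ satisfies $\bar c\le\bar c-F_n(\bar c)$. Step 1 of the proof of Theorem \ref{thm:put} then gives $\bar c\le B_n$. In the same way $\liminf_kc_n^{(k)}\ge B_n$.
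\end{proof}

\begin{remark}
For the bridge, $V_n$ is non-decreasing in $x$. The iteration $x\mapsto\max(s_n/2,\log V_n(x))$, started at $s_n/2$, therefore increases to $b_n$. Thus Picard iteration performed one node at a time computes the boundary of Theorem \ref{thm:bridge}. We have not proved convergence of the version implemented in \cite{DM}, which updates all nodes at once and uses a midpoint rule with interpolation, nor of Picard iteration in continuous time. We also do not claim that the exponent $\nu$ is optimal.
\end{remark}

\end{document}
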